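\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\declaretheorem{theorem}
\declaretheorem[numberwithin=section]{lemma}
\declaretheorem[sibling=lemma,style=remark]{remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\fro}[1]{\norm{#1}_{\mathrm{F}}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\mc}{mc}

\title{Trading Weights for Noise:\\[2pt]
A Short Proof of the Hindsight-Gain Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

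\begin{document}
\maketitle

\begin{abstract}
Give each variable of a degree-$r$ multilinear objective an independent
nonnegative random weight $\zeta_i$, and optimize once the weights are known.
The expected optimum exceeds the optimum of the mean objective by an amount
called the \emph{hindsight gain}. Bei and Wu recently bounded this gain for
general weights, and obtained a sharper bound for uniform sampling by a further
multiscale argument.

We give a short, elementary proof of one inequality that implies both theorems.
Working one variable at a time, we replace each random weight by its mean and
add centered noise to the variable. This can only raise the expected optimum,
and the effect of additive noise is bounded by expanding the polynomial and
applying Cauchy--Schwarz. The gain is thus at most
$\sqrt{6\pi}\,\fro A\norm{\E\bz}^{r-1}\max_i\sqrt{\Var\zeta_i}$, where $\fro A$
is the Euclidean norm of the coefficients. The same inequality answers Bei and
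Wu's question on nonuniform retention.
\end{abstract}

\section{Introduction}\label{sec:intro}

A standard way to estimate the value of a large optimization problem is to solve
it on a random subset of the variables. For MaxCut, one keeps a set $S$
containing each vertex of $G$ independently with probability $p$, and compares
the maximum cut $\mc(G[S])$ with $p^2\mc(G)$~\cite{AFKK03,MS08,RV07}. The
comparison favors the sample, whose cut can be tailored to $S$. Take the
five-cycle. Its proper induced subgraphs are bipartite, so every surviving edge
can be cut unless all five vertices survive. Hence
\[
\E\mc(C_5[S])=5p^2-p^5,
\qquad\text{while}\qquad
p^2\mc(C_5)=4p^2 .
\]

Bei and Wu~\cite{BW26} call such an excess the \emph{hindsight gain}. They bound
it for multilinear objectives of every degree, and deduce that
$O(\varepsilon^{-2})$ sampled variables determine the value of a dense
Max-$r$CSP to within $\varepsilon n^r$. This paper gives a simpler proof of
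their bounds on the gain, in full generality and with smaller constants.

\subsection{The Model: Weighted Multilinear Objectives}\label{sec:model}

We adopt the setting of~\cite{BW26}. Fix $r\ge2$, and let
$K=K_1\times\cdots\times K_n$, where the $K_i$ are arbitrary nonempty compact
subsets of the Euclidean unit ball of $\R^D$. Each $r$-element set
$e\subseteq[n]$ carries an $r$-linear form $A_e$ in the vectors
$y_e=(y_i)_{i\in e}$. Put
\[
f(y):=\sum_e A_e(y_e)\quad\bigl(y\in(\R^D)^n\bigr),
\qquad
\fro A^2:=\sum_e\fro{A_e}^2,
\]
where $\fro{A_e}$ is the Euclidean norm of the coefficients of $A_e$. For
weights $a\in\R^n_{\ge0}$, write $ax:=(a_1x_1,\ldots,a_nx_n)$ and
\[
\Val_A(a):=\max_{x\in K}f(ax).
\]
Thus $\Val_A(\one)$ is the full optimum, and $\Val_A(\one_S)$ is the optimum of
the subproblem on $S\subseteq[n]$.

Let $\bz=(\zeta_1,\ldots,\zeta_n)$ have independent nonnegative entries with
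means $\bp=(p_1,\ldots,p_n)$ and finite variances $\sigma_i^2$, and let
$\sigma_{\max}:=\max_i\sigma_i$. The hindsight gain is
\[
\Gap_A(\bz):=\E\Val_A(\bz)-\Val_A(\bp).
\]

\subsection{Results: One Bound for All Weights}\label{sec:results}

Our main statement measures the weights by the Euclidean norm of their mean
vector.

\begin{restatable}[General weights]{theorem}{ThmMain}\label{thm:main}
In the model of Section~\ref{sec:model},
\[
0\le\Gap_A(\bz)\le\kappa_r\,\fro A\,\norm{\bp}^{r-1}\sigma_{\max},
\qquad\text{where}\quad
\kappa_r:=\frac{\sqrt\pi\,r(r-1)}{\sqrt{r!}}\le\sqrt{6\pi}.
\]
\end{restatable}

Theorem~1 of~\cite{BW26} is the bound $r\sqrt5\,\fro A M^{(r-1)/2}\sigma_{\max}$
with $M=\sum_i\E\zeta_i^2$. It follows at once, since $\norm\bp^2\le M$ and
$\sqrt{6\pi}<2\sqrt5$. For uniform sampling, $\norm\bp^2=p^2n$ while $M=pn$.
Because of this saving, the sharp sampling bound is a special case as well.

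\begin{restatable}[Random restrictions]{theorem}{ThmRet}\label{thm:retention}
If $S$ contains each $i\in[n]$ independently with probability $p_i$, then
\[
0\le\E\Val_A(\one_S)-\Val_A(\bp)
\le\kappa_r\,\fro A\Bigl(\sum_ip_i^2\Bigr)^{(r-1)/2}\sqrt{\max_ip_i(1-p_i)}.
\]
In particular, if every $p_i$ equals $p$, then
\[
0\le\E\Val_A(\one_S)-p^r\Val_A(\one)
\le\kappa_r\,p^{r-1/2}\sqrt{1-p}\;n^{(r-1)/2}\fro A.
\]
\end{restatable}

The second assertion is Theorem~2 of~\cite{BW26}, with $\kappa_r$ in place of
$8r\,2^{r/2}$. The first, with an unspecified constant depending on $r$, is
posed as an open question in~\cite[Section~8]{BW26}.
Table~\ref{tab:bounds} compares the bounds. The applications in~\cite{BW26}, to
Max-$r$CSPs, bipartiteness, vertex percolation, and quantum ground-state
energies, control the gain only through these two theorems. They can therefore
rest on the present proof.

\begin{table}[htbp]
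\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\toprule
Weights & Bei and Wu~\cite{BW26} & This paper\\
\midrule
General & $r\sqrt5\,(\sum_i\E\zeta_i^2)^{(r-1)/2}$
        & $\kappa_r(\sum_i(\E\zeta_i)^2)^{(r-1)/2}$\\
Nonuniform retention & $r\sqrt5\,(\sum_ip_i)^{(r-1)/2}$
        & $\kappa_r(\sum_ip_i^2)^{(r-1)/2}$\\
Uniform retention & $8r\,2^{r/2}(p^2n)^{(r-1)/2}$
        & $\kappa_r(p^2n)^{(r-1)/2}$\\
\bottomrule
\end{tabular}
\caption{Upper bounds on the hindsight gain, in units of $\fro A\,\sigma_{\max}$.}
\label{tab:bounds}
\end{table}

\subsection{Technical Overview}\label{sec:overview}

\paragraph{The optimizer steers multiplicative noise.}
In $\zeta_ix_i=p_ix_i+(\zeta_i-p_i)x_i$, the direction of the error term is
chosen after its sign is known. The errors can then be made to add up, which is
why bounding $f(\bz x)-f(\bp x)$ uniformly in $x$ loses too
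much~\cite[Section~1.4]{BW26}. Errors that did not depend on $x$ would cancel.

\paragraph{Step 1: make the noise additive.}
We show that
\[
\E\max_{x\in K}f(\bz x)\le\E\max_{x\in K}f(\bp x+g)
\]
for certain independent centered vectors $g_i$ with covariance
$\pi\sigma_i^2I$. The proof changes one argument of $f$ at a time, and uses only
that $f$ is affine in that argument.

\paragraph{Step 2: expand.}
The polynomial $f(\bp x+g)$ is $f(\bp x)$ plus terms of lower degree in $x$,
whose coefficients are sums of orthogonal random variables. For MaxCut at rate
$p$, take $K_i=\{\pm1\}$ and $f(x)=-\frac12\sum_{ij\in E}x_ix_j$. This is the
cut size minus half the number of edges, and the edge count contributes no gain.
Here
\[
f(px+g)=p^2f(x)-\frac p2\sum_ix_i\sum_{j\sim i}g_j+f(g),
\]
and $\E f(g)=0$, so Step~1 yields
\begin{equation}\label{eq:maxcut}
\E\mc(G[S])-p^2\mc(G)
\le\frac p2\sum_i\E\Bigl|\sum_{j\sim i}g_j\Bigr|
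\le\frac p2\sum_i\sqrt{\pi p(1-p)\deg(i)}.
\end{equation}
After division by $p^2$ this is at most $n^2/\sqrt{pn}$. In degree $r$, the
expansion gives a geometric sum with $r-1$ terms. If its ratio exceeds one, it
suffices to bound the two optima separately.

\subsection{Related Work}\label{sec:related}

\paragraph{The proof of Bei and Wu.}
The argument in~\cite{BW26} convexifies the domains and maximizes an auxiliary
polynomial to bound the gain by a difference of support functions. It controls
that difference through a symmetrized and projected tensor, Maurer's contraction
theorem, and the Efron--Stein inequality. The uniform bound then needs an
iteration over dyadic sampling rates, with factorial moments. From this argument
we retain one idea: maximizing over a single variable produces a Lipschitz
function, to which symmetrization and contraction apply. We prove the one
contraction step that we need, and the other ingredients disappear.

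\paragraph{Sampling MaxCut.}
Sample bounds of order $\varepsilon^{-4}$, up to logarithms, appear
in~\cite{AFKK03,MS08,RV07}. Rudelson and Vershynin~\cite{RV07} already used
symmetrization and contraction, to bound cut norms of random submatrices. Two
papers contemporary with~\cite{BW26} reach $O(\varepsilon^{-2})$ for quadratic
problems. Bender and Krauthgamer~\cite{BK26} linearize by a minimax argument and
then apply contraction; for uniform sampling their bound has the same dependence
on the degrees as~\eqref{eq:maxcut}. He~\cite{He26} combines spectral
truncation, a Hausdorff-distance estimate, and the cut-norm bound
of~\cite{RV07}.

\paragraph{Contraction and replacement.}
Inequality~\eqref{eq:two-point} below and its proof are the Gaussian case of
Maurer's one-variable lemma~\cite[Lemma~7]{Mau16}, which extends Meir and
Zhang's proof~\cite{MZ03} of the Ledoux--Talagrand contraction
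principle~\cite{LT91}. Those proofs exchange one random variable at a time, as
does Lindeberg's method for multilinear polynomials~\cite{MOO10}. The three
recent papers first reduce to a process that is linear in the sampling noise and
then contract. Our contribution is to notice that no reduction is needed. When
the one-variable step is applied to the optimum itself, the resulting noise is
absorbed into an argument of $f$, and the step can be repeated.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects elementary facts. Section~\ref{sec:general}
proves Theorems~\ref{thm:main} and~\ref{thm:retention}.
Section~\ref{sec:refined}, which is not needed for them, recovers the refined
estimate of~\cite{BW26}.

\section{Preliminaries}\label{sec:prelim}

Write $\mu:=\norm\bp$, and $a^J:=\prod_{i\in J}a_i$ for $a\in\R^n$ and
$J\subseteq[n]$. We assume $n\ge r$ and $\mu>0$, since otherwise both optima in
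the definition of the gain vanish almost surely.

\paragraph{Two uses of Cauchy--Schwarz.}
A multilinear form $B$ satisfies
$\abs{B(y_1,\ldots,y_j)}\le\fro B\prod_i\norm{y_i}$. In particular,
$\abs B\le\fro B$ on vectors from the sets $K_i$. Also, for any real numbers
$\beta_J$,
\begin{equation}\label{eq:cs}
\sum_{\abs J=j}\bp^J\beta_J
\le\frac{\mu^j}{\sqrt{j!}}\Bigl(\sum_{\abs J=j}\beta_J^2\Bigr)^{1/2},
\end{equation}
because each $(\bp^J)^2$ occurs $j!$ times in the expansion of
$\mu^{2j}=(\sum_ip_i^2)^j$.

\paragraph{The additive noise.}
Let $\zeta_i'$ be a copy of $\zeta_i$ and let $\gamma_i\sim N(0,\frac\pi2I_D)$,
with all the $\zeta_i,\zeta_i',\gamma_i$ independent. The normalization gives
$\E\abs{\ip v{\gamma_i}}=\norm v$ for every $v\in\R^D$. Define
\begin{equation}\label{eq:noise}
g_i:=(\zeta_i-\zeta_i')\gamma_i,
\qquad\text{so that}\qquad
\E g_i=0,\quad \E g_ig_i^\top=\pi\sigma_i^2I_D .
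\end{equation}

\paragraph{Integrability.}
Every maximum below is of a continuous function over a compact set, so it is
attained and is continuous in the random inputs. The maxima of $f$ that we
consider are bounded in absolute value by
$\sum_e\fro{A_e}\prod_{i\in e}(\zeta_i+p_i+\norm{g_i})$, which is integrable by
independence.

\section{General Hindsight Gain}\label{sec:general}

We carry out the two steps of the overview and then deduce both theorems.

\subsection{A Replacement Principle}

\begin{lemma}[Replacement]\label{lem:replace}
$\displaystyle\E\max_{x\in K}f(\bz x)\le\E\max_{x\in K}f(\bp x+g)$.
\end{lemma}

\begin{proof}
For $0\le i\le n$, let
\[
H_i:=\max_{x\in K}
f(p_1x_1+g_1,\ldots,p_ix_i+g_i,\ \zeta_{i+1}x_{i+1},\ldots,\zeta_nx_n).
\]
It suffices to show $\E H_{i-1}\le\E H_i$ for each $i\ge1$. Condition on
$(\zeta_j,\zeta_j',\gamma_j)$ for all $j\ne i$. The objectives in $H_{i-1}$ and
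$H_i$ differ only in the $i$th argument. For each choice $s=(x_j)_{j\ne i}$ of
the other variables, $f$ is an affine function $c_s+\ip{v_s}{\cdot}$ of that
argument. Put
\[
h_s:=\max_{x_i\in K_i}\ip{v_s}{x_i},\qquad b_s:=c_s+p_ih_s,
\]
and, for $t\in\R$ and $w\in\R^D$,
\[
\phi(t):=\max_s\,(b_s+th_s),\qquad \psi(w):=\max_s\,(b_s+\ip{v_s}w).
\]
Since $\zeta_i,p_i\ge0$, maximizing over $x_i$ first gives
$H_{i-1}=\phi(\zeta_i-p_i)$ and $H_i=\psi(g_i)$.

Fix $t\in\R$, and let $s$ and $s'$ attain $\phi(t)$ and $\phi(-t)$. As $K_i$
lies in the unit ball, $\abs{h_s-h_{s'}}\le\norm{v_s-v_{s'}}$. Therefore
\begin{align}
\phi(t)+\phi(-t)
&\le b_s+b_{s'}+\abs t\,\norm{v_s-v_{s'}}\notag\\
&=\E\bigl[b_s+b_{s'}+\abs{\ip{v_s-v_{s'}}{t\gamma_i}}\bigr]
\le\E\bigl[\psi(t\gamma_i)+\psi(-t\gamma_i)\bigr].\label{eq:two-point}
\end{align}
The last inequality holds for every value of $\gamma_i$: use $s$ in one maximum
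and $s'$ in the other, in whichever order produces the absolute value.

Now average~\eqref{eq:two-point} over $t=\zeta_i-\zeta_i'$, whose law is
symmetric. Together with Jensen's inequality over $\zeta_i'$ for the convex
function $\phi$, this gives
\[
\E\phi(\zeta_i-p_i)\le\E\phi(\zeta_i-\zeta_i')\le\E\psi(g_i).
\]
Removing the conditioning proves $\E H_{i-1}\le\E H_i$.
\end{proof}

\subsection{The Effect of Additive Noise}

The noise no longer depends on $x$, so we can afford to bound its effect term by
term.

\begin{lemma}[Expansion]\label{lem:expand}
With $u_e:=\mu^{-1}\bigl(\pi r\sum_{i\in e}\sigma_i^2\bigr)^{1/2}$,
\[
\Gap_A(\bz)\le\frac{\mu^r}{\sqrt{r!}}
\sum_{k=1}^{r-1}\Bigl(\sum_eu_e^{2k}\fro{A_e}^2\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
By multilinearity,
\[
f(\bp x+g)=\sum_{\abs J\le r}\bp^JB_J(x_J),
\qquad
B_J(x_J):=\sum_{e\supseteq J}A_e(x_J,g_{e\setminus J}),
\]
where $A_e$ receives $x_i$ in the positions $i\in J$ and $g_i$ in the others.
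The terms with $\abs J=r$ add up to $f(\bp x)\le\Val_A(\bp)$. The term with
$J=\emptyset$ is $f(g)$, which is free of $x$ and has mean zero. Each remaining
term is at most $\bp^J\fro{B_J}$. Setting $\beta_J:=(\E\fro{B_J}^2)^{1/2}$, we
obtain from Lemma~\ref{lem:replace} that
\begin{equation}\label{eq:terms}
\Gap_A(\bz)\le\sum_{k=1}^{r-1}\ \sum_{\abs J=r-k}\bp^J\beta_J .
\end{equation}

Each coefficient of $B_J$ is a sum of distinct monomials
$\prod_{i\in e\setminus J}g_{i,\ell_i}$ in the coordinates of the noise,
multiplied by the corresponding coefficients of $A_e$. By independence
and~\eqref{eq:noise}, these monomials are orthogonal and have second moments
$\prod_{i\in e\setminus J}\pi\sigma_i^2$. Hence
\[
\sum_{\abs J=r-k}\beta_J^2
=\sum_e\fro{A_e}^2\sum_{\substack{I\subseteq e\\ \abs I=k}}\
 \prod_{i\in I}\pi\sigma_i^2
\le\sum_e\fro{A_e}^2\Bigl(\pi\sum_{i\in e}\sigma_i^2\Bigr)^k
=\frac{\mu^{2k}}{r^k}\sum_eu_e^{2k}\fro{A_e}^2 .
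\]
Apply~\eqref{eq:cs} with $j=r-k$ to each inner sum in~\eqref{eq:terms}, and use
$r^k(r-k)!\ge r!$.
\end{proof}

\subsection{The General and Uniform Bounds}

\ThmMain*

\begin{proof}
Independence gives $\E f(\bz x)=f(\bp x)$ for fixed $x$. Taking $x$ to maximize
$f(\bp x)$ shows that the gain is nonnegative.

For the upper bound, put $u:=\sqrt\pi\,r\sigma_{\max}/\mu$, so that $u_e\le u$
for all $e$. We claim that
\begin{equation}\label{eq:min}
\Gap_A(\bz)\le\frac{\mu^r\fro A}{\sqrt{r!}}\,
\min\{u+u^2+\cdots+u^{r-1},\ 2\}.
\end{equation}
The first option comes from Lemma~\ref{lem:expand}. For the second,
$\abs{\Val_A(a)}\le\sum_ea^e\fro{A_e}$ and $\E\bz^e=\bp^e$ give
$\Gap_A(\bz)\le2\sum_e\bp^e\fro{A_e}$, and we apply~\eqref{eq:cs} with $j=r$.

The minimum in~\eqref{eq:min} is at most $(r-1)u$: take the first option if
$r=2$ or $u\le1$, and the second otherwise. This is the stated bound. Finally,
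$\kappa_2^2=2\pi$, $\kappa_3^2=6\pi$, and
$\kappa_{r+1}^2/\kappa_r^2=(r+1)/(r-1)^2\le1$ for $r\ge3$.
\end{proof}

\ThmRet*

\begin{proof}
Take $\bz=\one_S$ in Theorem~\ref{thm:main}, so that $\sigma_i^2=p_i(1-p_i)$.
For equal probabilities, $\norm\bp=p\sqrt n$ and
$\Val_A(\bp)=p^r\Val_A(\one)$.
\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}
The example in~\cite[Proposition~4.3]{BW26} shows that the constant in the
uniform bound must be at least $\frac12(2r)^{-(r-1)/2}$. Since
$\kappa_r\le\sqrt\pi\,r^2(\mathrm e/r)^{r/2}$, the best constant is
$r^{-r/2}\exp(O(r))$.
\end{remark}

\section{Refined Hindsight Gain}\label{sec:refined}

Bei and Wu also give an estimate in which each variance is charged only to the
interactions containing its variable~\cite[Section~3.4]{BW26}. It reads
\begin{equation}\label{eq:bw-refined}
\Gap_A(\bz)\le\sqrt{5/r}\;W\sum_{k=0}^{r-1}M^{k/2}\mu^{r-1-k},
\qquad
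W^2:=\sum_i\sigma_i^2\sum_{e\ni i}\fro{A_e}^2 .
\end{equation}
We recover it by choosing between the two options in~\eqref{eq:min} separately
for each interaction.

\begin{theorem}[Individual variances]\label{thm:refined}
In the model of Section~\ref{sec:model},
$\Gap_A(\bz)\le\sqrt{2/r}\;\kappa_rW\mu^{r-1}$.
\end{theorem}

\begin{proof}
We have $\sum_eu_e^2\fro{A_e}^2=\pi rW^2/\mu^2$. For $r=2$,
Lemma~\ref{lem:expand} thus gives $\Gap_A(\bz)\le\sqrt\pi\,W\mu$, which
suffices. Let $r\ge3$. Split the sum as $X^2+Y^2$, where $X^2$ collects the
terms with $u_e\le1$, and let $A'$ consist of those interactions. Then
$\abs{\Val_A(a)-\Val_{A'}(a)}\le\sum_{e:\,u_e>1}a^e\fro{A_e}$. Applying
Lemma~\ref{lem:expand} to $A'$ and~\eqref{eq:cs} to the rest, we get
\[
\Gap_A(\bz)\le\Gap_{A'}(\bz)+2\sum_{e:\,u_e>1}\bp^e\fro{A_e}
\le\frac{\mu^r}{\sqrt{r!}}\bigl((r-1)X+2Y\bigr).
\]
The theorem follows from $2\le r-1$ and
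$X+Y\le\sqrt{2(X^2+Y^2)}=\sqrt{2\pi r}\,W/\mu$.
\end{proof}

Because $M\ge\mu^2$, the bound in~\eqref{eq:bw-refined} is at least
$\sqrt{5r}\,W\mu^{r-1}$. Since $2\kappa_r^2\le5r^2$ for all $r\ge2$,
Theorem~\ref{thm:refined} implies~\eqref{eq:bw-refined}.

\section{Conclusion}

For a multilinear objective on a product domain, independent random weights help
the optimizer no more than suitable additive noise of comparable variance. This
reduces the general, uniform, and nonuniform bounds on the hindsight gain to one
second-moment calculation. We leave two questions.

\paragraph{The best constant.}
Remark~\ref{rem:sharp} determines the constant up to a factor exponential in
$r$. What is its exact value, even for $r=2$?

\paragraph{Large alphabets.}
Our noise is spread over all $D$ coordinates, which for Max-$r$CSPs costs a power
of the alphabet size. Can noise adapted to the sets $K_i$ give the
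polylogarithmic alphabet dependence of~\cite{BCCFM26} together with the optimal
dependence on the accuracy? This would address part of another question
in~\cite{BW26}.

\section*{AI Disclosure}
This paper, including its proofs, was written by an AI model.

\begin{thebibliography}{BCCFM26}

\bibitem[AFKK03]{AFKK03}
N.~Alon, W.~Fernandez de la Vega, R.~Kannan, and M.~Karpinski.
Random sampling and approximation of MAX-CSPs.
\emph{J. Comput. Syst. Sci.}, 67(2):212--243, 2003.

\bibitem[BCCFM26]{BCCFM26}
M.~Bernasconi, M.~Castiglioni, A.~Celli, G.~Farina, and G.~Malavolta.
A subsampling theorem for constraint satisfaction problems with large arity.
arXiv:2608.00203, 2026.

\bibitem[BK26]{BK26}
I.~Bender and R.~Krauthgamer.
Optimal sample complexity for Max-Cut. arXiv:2611.03205, 2026.

\bibitem[BW26]{BW26}
X.~Bei and W.~Wu.
The optimizer's windfall: Bounding hindsight gain under random restrictions.
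arXiv:2611.03468, 2026.

\bibitem[He26]{He26}
S.~He.
Testing MAX-CUT in the adjacency matrix model: Tight non-adaptive bounds and a
cubic adaptive lower bound. arXiv:2611.00682, 2026.

\bibitem[LT91]{LT91}
M.~Ledoux and M.~Talagrand.
\emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem[Mau16]{Mau16}
A.~Maurer.
A vector-contraction inequality for Rademacher complexities.
In \emph{Algorithmic Learning Theory}, 2016. Numbering as in arXiv:1605.00251.

\bibitem[MOO10]{MOO10}
E.~Mossel, R.~O'Donnell, and K.~Oleszkiewicz.
Noise stability of functions with low influences: Invariance and optimality.
\emph{Ann. of Math.}, 171(1):295--341, 2010.

\bibitem[MS08]{MS08}
C.~Mathieu and W.~Schudy.
Yet another algorithm for dense Max Cut: Go greedy. In \emph{SODA}, 2008.

\bibitem[MZ03]{MZ03}
R.~Meir and T.~Zhang.
Generalization error bounds for Bayesian mixture algorithms.
\emph{J. Mach. Learn. Res.}, 4:839--860, 2003.

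\bibitem[RV07]{RV07}
M.~Rudelson and R.~Vershynin.
Sampling from large matrices: An approach through geometric functional analysis.
\emph{J. ACM}, 54(4), 2007.

\end{thebibliography}
\end{document}
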